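# Robust pricing and hedging with two marginals by a single separation argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herrmann and Stebegg proved strong duality and dual attainment for claims $f(\int X\,dA)$, which include American, Asian and Bermudan options, when the initial and terminal laws of the price are given. We give a short, self-contained proof of their theorem in full generality. The convex part of an optimal static hedge is obtained from one Lagrange multiplier, and the concave part is a concave envelope. The argument treats Borel payoffs directly. It needs no minimizing sequence, no Komlós lemma and no capacitability theorem.

## 1. Introduction

### Known results

Let $\mu\le_c\nu$ be an irreducible pair of laws and let $f\ge0$ be Borel. Herrmann and Stebegg [HS, Theorem 3.9] showed that, under mild conditions, the robust price and the superhedging price of $f(\int X\,dA)$ both equal

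$$V=\sup\{\theta(f):\ \mu\le_c\theta\le_c\nu\},\tag{1}$$

and that a cheapest superhedge exists when $V<\infty$. Stebegg [Ste] had earlier treated Asian options with convex or concave $f$ and a Dirac initial law.

The difficult step is to find a concave $\varphi$ and a convex $\psi$ with $\varphi+\psi\ge f$ and cost $V$. For this, [HS] adapts the method of Beiglböck, Nutz and Touzi [BNT]:

1. A closedness theorem for the dual problem is obtained from Komlós' lemma and a compactness principle for concave functions.
2. Closedness and the Hahn–Banach theorem in a weighted function space give duality for continuous $f$.
3. Weak compactness extends it to bounded upper semicontinuous $f$.
4. Choquet's capacitability theorem extends it to Borel $f$.
5. Closedness, applied to a minimizing sequence, gives attainment.

The details of steps 1 and 4 are referred to [BNT]. I know of no other proof of the theorem in this generality.

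Problem (1) has also been studied under stronger assumptions. Liang, Nutz, Sheng and Tissot-Daguette [LNST] prove equality of the primal and dual values for upper semicontinuous payoffs of linear growth. For Dirac $\mu$ and compactly supported $\nu$, (1) is the linear persuasion problem, where dual attainment is known under regularity assumptions on $f$ [DM, DiK, DwK]. Augias and Uhe [AU] study two-sided constraints on a compact interval. These results do not give attainment for Borel payoffs and general irreducible marginals.

### What is new

The contribution is the proof. Steps 1–5 are replaced by Proposition 3, whose proof uses one separation and monotone convergence.

The constraint $\theta\le_c\nu$ says that the call prices of $\theta$ exceed those of $\mu$ by at most the spread $w$ between the call prices of $\nu$ and $\mu$. After division by $w$, it says that a function $R_\theta$ lies in the unit ball of the supremum norm, and $R_\mu=0$ is the centre of that ball. A Lagrange multiplier therefore exists, whatever the regularity of $f$.

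We use only those $\theta$ for which $R_\theta$ has compact support, so the multiplier is a finite measure $m$. The convex function with $\psi''=m/w$ is optimal, and the mass of $m$ is exactly the generalized integral that enters its cost. The calculus of generalized integrals for intermediate laws [HS, Section 2.2] is then not needed either.

### Borrowed ideas and tools

The reduction to (1), the formula for the dynamic hedge, the time change and the two-jump models in Sections 5 and 6 are from [HS]. Lemma 2(b) is a form of [BNT, Lemma 4.1]. All of these are proved here. Measures as multipliers for stochastic dominance constraints appear in Dentcheva and Ruszczyński [DR], under a uniform Slater condition. Obtaining one dual function from the other as an envelope is standard in martingale transport [BHP].

Besides elementary measure theory and convexity, we use only the following textbook facts.

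**(T1) Separation and Riesz representation.** If $\mathcal C,\mathcal O$ are disjoint nonempty convex subsets of a real normed space and $\mathcal O$ is open, some continuous linear functional is strictly smaller at each point of $\mathcal C$ than at each point of $\mathcal O$. For an interval $J$, let $C_c(J)$ be the continuous functions on $J$ that vanish outside a compact subset of $J$, with the supremum norm. Its dual is the space of finite signed Borel measures on $J$, with the total variation norm. [R1, Theorem 3.4; R2, Theorem 6.19]

**(T2) Convex order.** Two laws with the same finite mean satisfy $\theta\le_c\nu$ if and only if $\int(y-k)^+\theta(dy)\le\int(y-k)^+\nu(dy)$ for all $k$. Laws that increase in convex order are the marginals of a discrete-time martingale. [SS, Theorem 3.A.1; Str]

**(T3) Martingales.** A càdlàg martingale on $[0,T]$ satisfies $E[X_T\mid\mathcal F_\tau]=X_\tau$ for every stopping time $\tau\le T$. If it is nonnegative, then almost surely it stays at $0$ once it or its left limit equals $0$. [RY, Chapter II, §3]

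## 2. The theorem

The definitions are those of [HS], with the common mass of the marginals normalized to one. All laws have finite first moments.

**Marginals.** Fix laws $\mu\le_c\nu$ on $\mathbb R$. For $\theta\ge_c\mu$ put

$$w_\theta(k)=\int(y-k)^+\,(\theta-\mu)(dy)=\int(k-y)^+\,(\theta-\mu)(dy),\qquad w=w_\nu .$$

The two integrals agree because $\theta$ and $\mu$ have the same mean. The function $w_\theta$ is continuous and nonnegative. It is half the difference of the potential functions of $\theta$ and $\mu$.

We assume that the pair is *irreducible*: the open set $I=\{w>0\}$ is an interval and $\mu(I)=1$. Let $J$ be $I$ together with those endpoints that are atoms of $\nu$. Then $\nu(J)=1$. Indeed, at a finite right endpoint $e$ of $I$ we have $0=w(e)=\int(y-e)^+\nu(dy)$, and similarly on the left.

**Claims.** Let $X$ be the canonical process on $\Omega=D([0,T];\mathbb R)$, with its raw filtration. Let $\mathcal M$ be the set of martingale laws with $X_0\sim\mu$ and $X_T\sim\nu$.

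An *averaging process* is an adapted, nonnegative, nondecreasing càdlàg process $A$ with $A_T\equiv1$. We set $A_{0-}=0$. It is *interior* if $A_0\equiv0$ and $\Delta A_T\equiv0$. It is *strictly interior* if, in addition, $A_t\equiv0$ for some $t\in(0,T)$. For a set $\mathcal A$ of averaging processes, put

$$\bar X^A=\int_{[0,T]}X_t\,dA_t,\qquad \mathbf S=\sup_{P\in\mathcal M}\ \sup_{A\in\mathcal A}E^P[f(\bar X^A)].$$

**Static positions.** For a finite convex or concave function on $J$, a prime denotes the right derivative on $I$, extended by $0$ outside $I$. For convex $\xi:J\to\mathbb R$, let $\xi''$ be its second derivative measure on $I$, and let $\Delta\xi(e)\ge0$ be its jump at $e\in J\setminus I$. Define a measure $m_\xi$ on $J$ by

$$m_\xi(dk)=w(k)\,\xi''(dk)\ \text{ on }I,\qquad m_\xi(\{e\})=\nu(\{e\})\,\Delta\xi(e)\ \text{ for }e\in J\setminus I.$$

Its mass $m_\xi(J)$ is, by definition, the generalized integral $(\mu-\nu)(-\xi)$ of [BNT, HS].

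A pair of Borel functions $\varphi,\psi:J\to[-\infty,\infty]$ belongs to $L^c$ if there is a convex $\xi:J\to\mathbb R$ with $\varphi+\xi\in L^1(\mu)$, $\psi-\xi\in L^1(\nu)$ and $m_\xi(J)<\infty$. Its *cost*, written $\mu(\varphi)+\nu(\psi)$ in [HS], is

$$c(\varphi,\psi)=\mu(\varphi+\xi)+\nu(\psi-\xi)+m_\xi(J).\tag{2}$$

We check after Lemma 2 that this does not depend on $\xi$.

**Dynamic positions.** Let $\Omega_{\mu,\nu}$ be the set of paths that start in $I$, stay in $J$, and are absorbed at the boundary: if $t>0$ and $X_t$ or $X_{t-}$ equals $e\in\partial J$, then $X=e$ on $[t,T]$.

Let $\hat\Omega$ be the product of $\Omega$ with the set of nondecreasing càdlàg functions $a:[0,T]\to[0,1]$ with $a(T)=1$, equipped with its canonical filtration. For a process $h$ on $\hat\Omega$ write $h^A(\omega)=h(\omega,A(\omega))$.

A *dynamic strategy* is a pair $H=(h,Y)$ of adapted processes on $\hat\Omega$ with the following property. For every averaging process $A$, the process $Y^A$ is càdlàg of finite variation, and the integral in

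$$H^A\diamond X_T=(X_T-X_0)h^A_0+\int_{(0,T]}(X_T-X_t)\,h^A_t\,dY^A_t$$

converges absolutely on every path in $\Omega_{\mu,\nu}$.

A *superhedge* $(\varphi,\psi,H)$ consists of a pair in $L^c$ and a dynamic strategy such that, for each $A\in\mathcal A$, the wealth $W^A=\varphi(X_0)+\psi(X_T)+H^A\diamond X_T$ satisfies

$$W^A\ge f(\bar X^A)\ \text{ on }\Omega_{\mu,\nu},\qquad E^P[W^A]\le c(\varphi,\psi)\ \text{ for all }P\in\mathcal M.\tag{3}$$

Let $\mathbf I$ be the infimum of $c(\varphi,\psi)$ over all superhedges, with $\inf\emptyset=\infty$.

**Theorem (Herrmann–Stebegg).** *Let $\mu\le_c\nu$ be irreducible and let $f:\mathbb R\to[0,\infty]$ be Borel. Suppose that either*

- *$f$ is lower semicontinuous and $\mathcal A$ contains an interior averaging process, or*
- *$\mathcal A$ contains a strictly interior averaging process.*

*Then $\mathbf S=\mathbf I=V\in[0,\infty]$. In particular, the value does not depend on $\mathcal A$. If it is finite, the infimum $\mathbf I$ is attained.*

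## 3. Normalizing by the spread

Let $\mathcal P$ be the convex set of laws $\theta\ge_c\mu$ with $\theta(J)=1$. For $\theta\in\mathcal P$ define $R_\theta:J\to[0,\infty)$ by

$$R_\theta(k)=\frac{w_\theta(k)}{w(k)}\quad(k\in I),\qquad R_\theta(e)=\frac{\theta(\{e\})}{\nu(\{e\})}\quad(e\in J\setminus I).$$

The map $\theta\mapsto R_\theta$ is affine, $R_\mu=0$ and $R_\nu=1$.

**Lemma 1.** *$R_\theta$ is continuous on $J$. If $R_\theta\le1$, then $\theta\le_c\nu$.*

*Proof.* Let $e\in J$ be a right endpoint. As $k\uparrow e$, the functions $y\mapsto(y-k)^+/(e-k)$ converge boundedly on $J$ to $\mathbf 1_{\{e\}}$. At a left endpoint use $(k-y)^+/(k-e)$. Since $\mu(\{e\})=0$, in both cases

$$\frac{w_\theta(k)}{|e-k|}\longrightarrow\theta(\{e\})\qquad\text{as }I\ni k\to e.\tag{4}$$

Applying (4) to $\theta$ and to $\nu$ gives continuity. Since $w_\theta=0$ outside $I$, the bound $R_\theta\le1$ implies $w_\theta\le w$ on $\mathbb R$, and (T2) applies. ∎

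For convex $\psi:J\to\mathbb R$, $x\in I$ and $y\in J$, put

$$B_\psi(x,y)=\psi(y)-\psi(x)-\psi'(x)(y-x)\ \ge0.$$

**Lemma 2.**

*(a) Every finite positive measure $m$ on $J$ equals $m_\psi$ for some convex $\psi:J\to\mathbb R$.*

*(b) If $\psi:J\to\mathbb R$ is convex and $(M_0,M_1)$ is a martingale with marginals $\mu$ and $\theta\in\mathcal P$, then $E[B_\psi(M_0,M_1)]=m_\psi(R_\theta)$.*

*Proof.* Let

$$G(x,y,k)=(y-k)^+-(x-k)^+-\mathbf 1_{\{k\le x\}}(y-x).$$

This equals $(y-k)^+$ for $k>x$ and $(k-y)^+$ for $k\le x$. It is thus nonnegative and convex in $y$, with second derivative $\delta_k$.

(a) Fix $x_0\in I$ and set

$$\psi(y)=\int_I\frac{G(x_0,y,k)}{w(k)}\,m(dk)+\sum_{e\in J\setminus I}\frac{m(\{e\})}{\nu(\{e\})}\mathbf 1_{\{y=e\}}.$$

The integrand vanishes unless $k$ lies between $x_0$ and $y$, and there it is at most $|y-k|/w(k)$. This is bounded in $k$, by continuity and positivity of $w$ on $I$ and, when $y\in J\setminus I$, by (4) for $\nu$. Hence $\psi$ is finite and convex, with $\psi''=m/w$ on $I$. By monotone convergence the integral term is continuous at the points of $J\setminus I$, so the sum gives the jumps of $\psi$. Thus $m_\psi=m$.

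(b) Taylor's formula for a convex function reads

$$B_\psi(x,y)=\int_I G(x,y,k)\,\psi''(dk)+\sum_{e\in J\setminus I}\Delta\psi(e)\mathbf 1_{\{y=e\}}.$$

The martingale property gives $E[G(M_0,M_1,k)]=w_\theta(k)$. By Tonelli's theorem,

$$E[B_\psi(M_0,M_1)]=\int_I w_\theta\,d\psi''+\sum_{e\in J\setminus I}\Delta\psi(e)\,\theta(\{e\})=m_\psi(R_\theta).\qquad∎$$

If $K_x$ is the conditional law of $M_1$ given $M_0=x$, then (b) reads

$$\int\big(K_x(\psi)-\psi(x)\big)\,\mu(dx)=m_\psi(R_\theta).\tag{5}$$

Take $\theta=\nu$ and apply (5) to $\xi$. The cost (2) becomes $\int(\varphi(x)+K_x(\psi))\,\mu(dx)$, so it does not depend on $\xi$.

## 4. The optimal static position

**Proposition 3.** *If $V<\infty$, there are a concave $\varphi:J\to\mathbb R$ and a convex $\psi:J\to\mathbb R$ such that*

$$\varphi+\psi\ge f\ \text{ on }J,\qquad \mu(\varphi+\psi)+m_\psi(J)\le V.$$

*Proof.* **Step 1: the multiplier.** Let $\Theta=\{\theta\in\mathcal P:R_\theta\in C_c(J)\}$. In $C_c(J)\times\mathbb R$ consider the convex sets

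$$\mathcal C=\{(R_\theta,t):\theta\in\Theta,\ t\le\theta(f)\},\qquad \mathcal O=\{(r,t):\|r\|_\infty<1,\ t>V\}.$$

They are disjoint by Lemma 1 and the definition of $V$, and $\mathcal O$ is open. By (T1) they are separated by a functional $(r,t)\mapsto\lambda t-\sigma(r)$, where $\sigma$ is a finite signed measure on $J$.

Comparing $(R_\mu,0)=(0,0)\in\mathcal C$ with $(0,V+1)\in\mathcal O$ shows that $\lambda>0$, so we may take $\lambda=1$. The infimum of the functional over $\mathcal O$ is then $V-|\sigma|(J)$. Put $m=|\sigma|$. Since $R_\theta\ge0$, we have $\sigma(R_\theta)\le m(R_\theta)$, and therefore

$$\theta(f)-m(R_\theta)\le V-m(J)\qquad\text{for all }\theta\in\Theta.\tag{6}$$

By Lemma 2(a), choose a convex $\psi:J\to\mathbb R$ with $m_\psi=m$.

**Step 2: the envelope.** Put $q=f-\psi:J\to(-\infty,\infty]$. For $a\le b$ in $J$, let $\kappa^{a,b}_x$ be the law on $\{a,b\}$ with mean $x$ if $a<x<b$, and let $\kappa^{a,b}_x=\delta_x$ otherwise. Define

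$$\varphi(x)=\sup_{a\le b}\kappa^{a,b}_x(q),\qquad x\in J.$$

Then $\varphi\ge q$, that is, $\varphi+\psi\ge f$.

Countably many pairs $(a,b)$ suffice, simultaneously for all $x$. Indeed, the graph of $q$ is a subset of the separable metrizable space $J\times(-\infty,\infty]$, so it has a countable dense subset $\{(y,q(y)):y\in D\}$. For $a<x<b$, the value

$$\kappa^{a,b}_x(q)=\frac{b-x}{b-a}\,q(a)+\frac{x-a}{b-a}\,q(b)$$

depends continuously on the two points $(a,q(a))$ and $(b,q(b))$. So we may restrict the supremum to $a,b\in D$. List the corresponding kernels as $\kappa^1,\kappa^2,\dots$, starting with $\kappa^1_x=\delta_x$.

**Step 3: the cost.** Let $K^n_x=\kappa^i_x$, where $i=i(x)$ is the first index in $\{1,\dots,n\}$ that maximizes $\kappa^i_x(q)$. This is a Borel kernel with mean $x$. The functions $g_n(x)=K^n_x(q)+\psi(x)$ satisfy

$$0\le f=g_1\le g_n\uparrow\varphi+\psi .$$

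The law $\theta_n=\int K^n_x\,\mu(dx)$ lies in $\Theta$. Indeed, $K^n$ preserves means and only moves mass within some compact interval $J_n\subset J$, so $\theta_n\in\mathcal P$ by Jensen's inequality. For $k\notin J_n$ the function $y\mapsto(y-k)^+$ is affine on $J_n$, so $w_{\theta_n}(k)=0$. Hence the continuous function $R_{\theta_n}$ vanishes outside $J_n$.

Now integrate the identity

$$K^n_x(f)=g_n(x)+\big(K^n_x(\psi)-\psi(x)\big),$$

whose terms are nonnegative, against $\mu$. By (5) and (6),

$$\mu(g_n)=\theta_n(f)-m(R_{\theta_n})\le V-m(J).$$

Monotone convergence gives $\mu(\varphi+\psi)+m_\psi(J)\le V$.

**Step 4: $\varphi$ is finite and concave.** By Step 3 there is $x\in I$ with $\varphi(x)<\infty$. For any such $x$ and all $a<x<b$ in $J$, the inequality $\kappa^{a,b}_x(q)\le\varphi(x)$ shows that $q(a)$ and $q(b)$ are finite and that

$$\frac{q(b)-\varphi(x)}{b-x}\le\frac{\varphi(x)-q(a)}{x-a}.$$

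Choose a real $s$ between the supremum of the left side and the infimum of the right side. The affine function $y\mapsto\varphi(x)+s(y-x)$ dominates $q$ on $J$, and hence dominates $\varphi$. So $\varphi$ is finite on $J$.

The same argument now applies at every $x\in I$. Thus $\varphi$ has a supporting line from above at every interior point of $J$, and so it is concave. ∎

## 5. The dynamic position

**Proposition 4.** *Let $\varphi,\psi$ be as in Proposition 3. Writing $(X,A)$ for the canonical process on $\hat\Omega$, set $H=(h,A)$ with*

$$h_0=\varphi'(X_0)(1-A_0)-\psi'(X_0)A_0,\qquad h_t=-\varphi'(X_0)-\psi'(X_t)\quad(t>0).$$

*Then $(\varphi,\psi,H)$ is a superhedge for every $\mathcal A$, and $c(\varphi,\psi)\le V$.*

*Proof.* Taking $\xi=\psi$ in (2) shows that $(\varphi,\psi)\in L^c$ and

$$c(\varphi,\psi)=\mu(\varphi+\psi)+m_\psi(J)\le V.$$

The processes $h$ and $A$ are adapted. Now fix an averaging process $A$.

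**The integral exists.** Fix a path in $\Omega_{\mu,\nu}$. It suffices to show that $\psi'(X_t)(X_T-X_t)$ is bounded in $t$.

The numbers $\alpha=\inf_tX_t$ and $\beta=\sup_tX_t$ are values or left limits of the path. By absorption, each of them lies in $I$ or equals $X_T$. So $[\alpha,\beta]\subset J$, and for small $\varepsilon>0$ the map $x\mapsto x+\varepsilon(x-X_T)$ sends $[\alpha,\beta]$ into a compact subinterval of $J$. For $x=X_t\in I$, convexity gives

$$\frac{\psi(x)-\psi(x+\varepsilon(x-X_T))}{\varepsilon}\le\psi'(x)(X_T-x)\le\psi(X_T)-\psi(x).\tag{7}$$

If $x=X_t\notin I$, then $x=X_T$ and (7) is trivial. A finite convex function is bounded on compact intervals, so (7) gives the required bound.

**The wealth dominates the claim.** Since $dA$ is a probability measure on $[0,T]$ with mass $A_0$ at $0$, substituting $h$ gives $W^A=\int_{[0,T]}Z_t\,dA_t$, where

$$Z_t=\varphi(X_0)+\varphi'(X_0)(X_t-X_0)+\psi(X_T)-\psi'(X_t)(X_T-X_t).$$

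The function $L(y)=\varphi(X_0)+\varphi'(X_0)(y-X_0)+\psi(y)$ is convex on $J$, and $L\ge\varphi+\psi\ge f$ because $\varphi$ is concave. By (7), $Z_t\ge L(X_t)\ge0$. Jensen's inequality gives

$$W^A\ge L(\bar X^A)\ge f(\bar X^A).$$

**The expected wealth equals the cost.** Let $P\in\mathcal M$. By Lemma 5 below, $P$-almost every path lies in $\Omega_{\mu,\nu}$. By Lemma 2(b) with $\theta=\nu$, the nonnegative variable

$$U=(\varphi+\psi)(X_0)+B_\psi(X_0,X_T)$$

has mean $c(\varphi,\psi)<\infty$. For a stopping time $\tau\le T$ we have

$$Z_\tau=U+\gamma_0(X_\tau-X_0)+\gamma_1(X_T-X_\tau),$$

where $\gamma_0=\varphi'(X_0)+\psi'(X_0)$ is $\mathcal F_0$-measurable and $\gamma_1=\psi'(X_0)-\psi'(X_\tau)$ is $\mathcal F_\tau$-measurable. Optional stopping gives

$$E\big[Z_\tau;\ |\gamma_0|\le j,\ |\gamma_1|\le n\big]=E\big[U+\gamma_0(X_\tau-X_0);\ |\gamma_0|\le j,\ |\gamma_1|\le n\big].$$

Let $n\to\infty$, using monotone convergence on the left and dominated convergence on the right. By optional stopping again, $E[Z_\tau;|\gamma_0|\le j]=E[U;|\gamma_0|\le j]$. Letting $j\to\infty$ yields $E[Z_\tau]=c(\varphi,\psi)$.

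Finally, put $\tau_s=\inf\{t:A_t\ge s\}$ for $s\in(0,1)$. Since $\{\tau_s\le t\}=\{A_t\ge s\}$, each $\tau_s$ is a stopping time, $\tau_s(\omega)$ is jointly measurable, and $s\mapsto\tau_s$ maps Lebesgue measure to $dA$. By Tonelli's theorem,

$$E[W^A]=\int_0^1E[Z_{\tau_s}]\,ds=c(\varphi,\psi).\qquad∎$$

**Lemma 5.** *Under every $P\in\mathcal M$, almost every path lies in $\Omega_{\mu,\nu}$.*

*Proof.* Almost surely $X_0\in I$ and $X_T\in J$. Let $e$ be a finite right endpoint of $I$. Then $e-X$ is a càdlàg martingale with nonnegative terminal value, so it is nonnegative. By (T3), almost surely $X$ stays at $e$ once it or its left limit equals $e$. On that event $e=X_T\in J$. A finite left endpoint is treated in the same way. ∎

## 6. Proof of the theorem

Lemma 5 and (3) give $\mathbf S\le\mathbf I$.

Next we show $V\le\mathbf S$. Let $\mu\le_c\theta\le_c\nu$. By (T2) there is a martingale $(M_0,M_1,M_2)$ with marginals $\mu,\theta,\nu$. For $0<\varepsilon<T$, let $X^\varepsilon$ equal $M_0$ on $[0,\varepsilon)$, $M_1$ on $[\varepsilon,T)$, and $M_2$ at $T$. Its law belongs to $\mathcal M$.

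Let $A\in\mathcal A$ be the process provided by the hypothesis. Since $\Delta A_T=0$,

$$\bar X^A(X^\varepsilon)=M_1+(M_0-M_1)\,A_{\varepsilon-}(X^\varepsilon).$$

By adaptedness, $A_{\varepsilon-}(X^\varepsilon)$ is the value of $A_{\varepsilon-}$ on the constant path $M_0$. It tends to $0$ as $\varepsilon\downarrow0$, because $A$ is right-continuous and $A_0=0$. If $A$ is strictly interior, it equals $0$ for small $\varepsilon$. Under either hypothesis, therefore,

$$\liminf_{\varepsilon\downarrow0}f\big(\bar X^A(X^\varepsilon)\big)\ge f(M_1).$$

Fatou's lemma along a sequence $\varepsilon\downarrow0$ gives $\mathbf S\ge E[f(M_1)]=\theta(f)$.

Thus $V\le\mathbf S\le\mathbf I$. If $V=\infty$, all three are infinite. If $V<\infty$, Propositions 3 and 4 provide a superhedge with

$$V\le\mathbf S\le\mathbf I\le c(\varphi,\psi)\le V.$$

All these quantities are therefore equal, and this superhedge is optimal. ∎
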